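\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}
\def\p{\mathfrak{p}}\def\q{\mathfrak{q}}\def\m{\mathfrak{m}}
\def\X{\mathcal{X}}\def\Y{\mathcal{Y}}\def\P{\mathcal{P}}
\def\Q{\mathcal{Q}}\def\T{\mathcal{T}}\def\L{\mathcal{L}}
\def\H{\mathsf{H}}\def\K{\mathsf{K}}\def\D{\mathbf{D}}
\def\db{\mathbf{D}_{\mathrm{b}}}\def\ds{\mathbf{D}_{\mathrm{sg}}}
\def\dfl{\mathbf{D}_{\mathrm{fl}}}
\def\kinj{\mathbf{K}(\operatorname{\mathsf{Inj}}R)}
\def\mod{\operatorname{\mathsf{mod}}}
\def\thick{\operatorname{\mathsf{thick}}}
\def\ext{\operatorname{\mathsf{ext}}}
\def\loc{\operatorname{\mathsf{loc}}}
\def\Ind{\operatorname{\mathsf{Ind}}}
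\def\depth{\operatorname{\mathsf{depth}}}
\def\edim{\operatorname{\mathsf{edim}}}
\def\spec{\operatorname{\mathsf{Spec}}}
\def\Hom{\operatorname{\mathsf{Hom}}}
\def\RHom{\operatorname{\mathbf{R}\mathsf{Hom}}}
\def\Ext{\operatorname{\mathsf{Ext}}}
\def\fib{\operatorname{\mathsf{fib}}}
\begin{document}
\title{Reconstruction of subcategories from the Koszul complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics Subject Classification.} 13C60, 13D09, 16E45, 18G80}
\thanks{{\em Key words and phrases.} Koszul complex, singularity category, resolving subcategory, thick subcategory, localizing subcategory}
\begin{abstract}
Let $R$ be a commutative noetherian local ring, and let $K$ be the Koszul complex on a minimal generating set of its maximal ideal.
We rebuild each dg $K$-module $Y$ from $K\otimes_RY$, using as many extensions as the codepth of $R$.
It follows that the classification of thick, resolving and localizing subcategories at the closed point of $R$ is equivalent to the corresponding problem for $K$.
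For an arbitrary commutative noetherian ring, this describes in terms of local Koszul complexes all localizing subcategories of the homotopy category of injectives, and all prime thick subcategories of the bounded derived and singularity categories.
\end{abstract}
\maketitle

\section{Introduction}

Over a regular ring, thick and localizing subcategories of derived categories are determined by their supports \cite{H,N}.
Over singular rings, each known classification requires a hypothesis on the singularities.
Thick subcategories of the singularity category have been classified for hypersurfaces \cite{stcm}, for complete intersections \cite{St2}, and for rings with dominant localizations \cite{dlr}; Golod rings are now known to be dominant \cite{KM}.
Resolving subcategories have been classified for complete intersections \cite{DT,pre}.

With no hypothesis on the ring, Takahashi \cite{kos} rebuilds a module from its Koszul homology, and classifies the subcategories generated by Serre subcategories.
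These are the subcategories that can be described by supports.
Our aim is to reach the remaining ones.
For this we keep the whole Koszul complex, together with its multiplication.

Let $(R,\m,k)$ be a commutative noetherian local ring.
Put $n=\edim R$ and $c=n-\depth R$.
Let $K=K^R$ be the Koszul complex on a minimal generating set of $\m$, regarded as a dg algebra.
Everything in this paper rests on the following theorem.

\begin{thm}\label{main}
Let $Y$ be a dg $K$-module, and let $K$ act on $K\otimes_RY$ through the left factor.
In the derived category of $K$ there are exact triangles
$$
E_{j-1}\to E_j\to(K\otimes_RY)[2j]^{\oplus\binom{n+j-1}{j}}\rightsquigarrow\qquad(1\le j\le c)
$$
such that $E_0=K\otimes_RY$ and $Y$ is a direct summand of $E_c$.
\end{thm}

Note that $K\otimes_RY$ depends only on the $R$-complex underlying $Y$.

Denote by $\dfl(R)$ the derived category of complexes with homology of finite length.
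As in \cite{kos}, let $\mod^\circ(R)$ consist of the finitely generated modules that are locally free on the punctured spectrum, and let $\ds^\circ(R)$ consist of the objects of the singularity category that vanish there.
Let $\db(K)$ be the derived category of dg $K$-modules with homology of finite length, and put $\ds(K)=\db(K)/\thick K$.

\begin{thm}\label{local}
For every commutative noetherian local ring $R$ there are order isomorphisms between:
\begin{enumerate}[\rm(1)]
\item the thick subcategories of $\dfl(R)$ and those of $\db(K)$;
\item the thick subcategories of $\ds^\circ(R)$ and those of $\ds(K)$;
\item the resolving subcategories of $\mod R$ contained in $\mod^\circ(R)$, and the resolving subcategories of $\db(K)$ whose objects have no homology in degrees greater than $n$.
\end{enumerate}
\end{thm}

For a ring $R$ that need not be local and a prime ideal $\p$, write $K(\p)=K^{R_\p}$, and let $A(\p)$ be the dg algebra $\RHom_{K(\p)}(\kappa(\p),\kappa(\p))$.

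\begin{thm}\label{global}
For every commutative noetherian ring $R$ there are bijections between:
\begin{enumerate}[\rm(1)]
\item the localizing subcategories of the homotopy category $\kinj$ of injective modules, and the families $(\L_\p)_{\p\in\spec R}$ in which $\L_\p$ is a localizing subcategory of $\D(A(\p))$;
\item the prime thick subcategories of $\db(R)$, and the pairs $(\p,\Q)$ in which $\p\in\spec R$ and $\Q$ is a prime thick subcategory of $\db(K(\p))$.
\end{enumerate}
Assertion {\rm(2)} remains true with $\ds$ in place of $\db$.
\end{thm}

Here ``prime'' is meant in the sense of Matsui \cite{M}; every thick subcategory is an intersection of prime ones.
When $R$ is regular, $A(\p)$ is quasi-isomorphic to $\kappa(\p)$, and (1) is Neeman's theorem.

Call two local rings {\em Koszul equivalent} if their Koszul complexes are joined by a chain of quasi-isomorphisms of dg rings.
Such rings may differ in dimension and in characteristic.

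\begin{cor}\label{intro}
Let $R$ and $S$ be Koszul equivalent local rings.
Then $\dfl(R)$ and $\dfl(S)$ have isomorphic lattices of thick subcategories, and so do $\ds^\circ(R)$ and $\ds^\circ(S)$.
If both rings are Cohen--Macaulay, they also have isomorphic lattices of resolving subcategories of maximal Cohen--Macaulay modules that are locally free on the punctured spectrum.
\end{cor}

For instance, the last of these lattices is isomorphic to the lattice of all resolving subcategories over an artinian quotient of $R$.
Among Golod rings, complete intersections and rings of codepth at most three, the lattices are determined by the Koszul homology algebra.
If the residue field is a fixed finite field and the length of the Koszul homology is bounded, then only finitely many such lattices occur.

The closest earlier work is that of Iyengar, Letz, Liu and Pollitz \cite{ILLP}.
For an {\em $R$-regular} sequence $\boldsymbol y$ that is part of a minimal generating set of $\m$, they identify the thick subcategories of $\dfl(R)$ with those of $\dfl(R/(\boldsymbol y))$, by means of the nilpotent action of Hochschild cohomology.
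Theorem \ref{local}(1) contains this identification, and our proof uses the same principle.
What we add is the removal of the regularity assumption, a bound on the nilpotence that holds for all dg modules, and control of the direction of the shifts.
The first allows us to compare rings through their Koszul complexes alone, and the last gives access to resolving subcategories.

Classifying subcategories by way of $K$ is a standard method for complete intersections, where $K$ is quasi-isomorphic to an exterior algebra; see \cite{BIK1,CI}, and also \cite{ABIM,LP}.
Bounds on the nilpotence of Hochschild classes that vanish on the residue field appear in \cite{FTV,Sh}.
The localization arguments of Section \ref{class} adapt ideas from \cite{BIK2,DT,kos}.

We point out the limits of the results.
They reduce the classification problems to dg algebras with finite-dimensional homology, but do not list the subcategories over an arbitrary such algebra.
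Also, we show that a thick subcategory of $\db(R)$ is determined by its fibres in the categories $\db(K(\p))$, but we do not determine which families of fibres occur.

Section \ref{basic} fixes terminology and records the results that we quote.
Theorem \ref{main} is proved in Section \ref{recon}, and Theorems \ref{local} and \ref{global} in Section \ref{class}.
Section \ref{comp} deals with Koszul equivalent rings.

\section{Basic definitions}\label{basic}

\begin{conv}
Rings are commutative and noetherian, and subcategories are strictly full.
Complexes are graded homologically, with $X[1]_i=X_{i-1}$.
We write $\mod R$ for the category of finitely generated $R$-modules, $\db(R)$ for its bounded derived category, and $\ds(R)=\db(R)/\thick R$.
For a morphism $f$ in a triangulated category, $\fib f$ is the cone of $f$ shifted by $[-1]$.
\end{conv}

\begin{dfn}
Let $\T$ be a triangulated category.\\
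(1) For a class $\X$ of objects, $\ext\X$ is the smallest subcategory that contains $\X$ and $0$ and is closed under extensions and direct summands.
The thick and localizing subcategories generated by $\X$ are denoted by $\thick\X$ and $\loc\X$.\\
(2) We call a subcategory $\X$ {\em semiresolving} if $\ext\X=\X$ and $\X[-1]\subseteq\X$.
Thick subcategories are semiresolving.\\
(3) A thick subcategory $\P$ is {\em prime} if there is a smallest thick subcategory strictly containing $\P$.
Equivalently, $\P\ne\T$ and $\P$ is not an intersection of strictly larger thick subcategories.\\
(4) A subcategory of $\mod R$ is {\em resolving} if it contains $R$ and is closed under direct summands, extensions and syzygies.
\end{dfn}

A thick subcategory that is maximal among those omitting a given object is prime.
By Zorn's lemma, every thick subcategory of an essentially small $\T$ is therefore an intersection of prime ones.

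\begin{dfn}
Let $(R,\m,k)$ be local, and let $x_1,\dots,x_n$ minimally generate $\m$.\\
(1) The dg algebra $K=K^R$ is the exterior algebra over $R$ on elements $e_1,\dots,e_n$ of degree one, with $\partial e_i=x_i$.
Its homology is killed by $\m$, and $c=n-\depth R$ is the largest $i$ with $\H_i(K)\ne0$.\\
(2) We denote by $F=K\otimes_R-:\D(R)\to\D(K)$ the extension of scalars, and by $U:\D(K)\to\D(R)$ the restriction.
Then $F$ sends $\db(R)$ into $\db(K)$, and $U$ sends $\db(K)$ into $\dfl(R)$.
Truncation shows that each of $\dfl(R)$ and $\db(K)$ is the thick closure of $k$.\\
(3) A subcategory of $\db(K)$ is {\em resolving} if it is semiresolving and contains $K$.
We write $\db(K)_{\le s}$ for the subcategory of objects $Y$ with $\H_i(Y)=0$ for $i>s$.
It is resolving when $s\ge c$.
\end{dfn}

We shall use the following known results.

\begin{rem}\label{known}
(1) (Gulliksen, Schoeller; see \cite[Theorem 6.3.5]{ifr}.)
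Let $R$ be local.
The acyclic closure of $k$ is a dg algebra $G$ obtained from $K$ by adjoining exterior and divided power variables of degrees at least two.
The augmentation $G\to k$ is a quasi-isomorphism, and $\partial G\subseteq\m G$.\\
(2) (\cite[Section 5.3.5]{HTT}, \cite[Sections 1.1.3 and 7.1.2]{HA}.)
Let $\mathcal C$ be a small idempotent complete stable $\infty$-category.
Then $\Ind\mathcal C$ is compactly generated, and its compact objects form $\mathcal C$.
Exact functors, natural transformations and cofibre sequences of functors extend to ind-completions, and the extended functors preserve colimits.
If $\mathcal C=\thick X$, then $\Ind\mathcal C$ is the derived category of the derived endomorphism algebra of $X$.\\
(3) Let $R$ be any ring.
The category $\T=\kinj$ is compactly generated, and injective resolutions identify $\db(R)$ with its compact objects \cite[Proposition 2.3]{Kr}.
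Let $\Gamma_\p\T$ be the homotopy category of complexes of $\p$-local and $\p$-torsion injective modules.
It is generated by the injective resolution of $\kappa(\p)$, which is compact in it \cite[Proposition 2.7]{BIK2}.
Thus it is the homotopy category of $\Ind\dfl(R_\p)$.
The assignment $\L\mapsto(\L\cap\Gamma_\p\T)_\p$ is a bijection from the localizing subcategories of $\T$ to the families of localizing subcategories of the categories $\Gamma_\p\T$.
This is the local-global principle: see \cite[Section 3]{BIK2} when $R$ has finite dimension, and in general apply \cite[Theorem 6.9]{St1} to the action of $\D(R)$ given in \cite[Section 3]{St2}.
\end{rem}

\section{Reconstruction from the Koszul complex}\label{recon}

In this section $(R,\m,k)$ is local.
Put $\Lambda=K\otimes_Rk$; this is an exterior algebra with zero differential.
The minimality of the generating set of $\m$ enters through the next lemma.

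\begin{lem}\label{formal}
Every dg $\Lambda$-module is isomorphic in $\D(K)$ to a direct sum of shifts of $k$.
A morphism of dg $\Lambda$-modules that induces zero in homology is zero in $\D(K)$.
\end{lem}

\begin{proof}
Let $G$ be the acyclic closure of $k$.
By Remark \ref{known}(1), the algebra $G\otimes_Rk$ has zero differential.
Killing the variables of degree at least two and their positive divided powers thus gives a morphism of dg algebras $G\otimes_Rk\to\Lambda$.
So the natural map $K\to\Lambda$ factors as $K\to G\to\Lambda$, and it is enough to prove both assertions in $\D(G)$.
Restriction along the quasi-isomorphism $G\to k$ is an equivalence $\D(k)\to\D(G)$ that preserves homology, and both assertions are clear in $\D(k)$.
\end{proof}

We now introduce Tate's resolution of $K$ over $K\otimes_RK$, in a form suited to our purpose.
Let $Z$ be the exterior algebra over $R$ on elements $z_1,\dots,z_n$ of degree one, with zero differential.
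Let
$$
C=Z\langle t_1,\dots,t_n\rangle,\qquad\partial t_i^{(a)}=z_it_i^{(a-1)},
$$
where the $t_i$ are divided power variables of degree two.
Let $C^j$ be the part of total degree $j$ in the $t_i$, and put $C^{<j}=\bigoplus_{i<j}C^i$.
The sequence
\begin{equation}\label{cartan}
\cdots\xrightarrow{\partial}C^2\xrightarrow{\partial}C^1\xrightarrow{\partial}C^0\to R\to0
\end{equation}
is split exact over $R$.
This is evident for $n=1$, and the general case follows by taking tensor products.

The assignment $e_i\mapsto z_i\otimes1+1\otimes e_i$ defines a morphism of dg algebras $K\to Z\otimes_RK$.
For a dg $Z$-module $W$ and a dg $K$-module $Y$, we regard $W\otimes_RY$ as a dg $K$-module through this morphism.

There is an isomorphism of dg algebras $Z\otimes_RK\to K\otimes_RK$ that is the identity on the right factor and sends $z_i\otimes1$ to $e_i\otimes1-1\otimes e_i$.
It sends $z_i\otimes1+1\otimes e_i$ to $e_i\otimes1$.
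Tensoring with $Y$ over the right factor, we get a natural isomorphism of dg $K$-modules
\begin{equation}\label{fu}
Z\otimes_RY\cong FUY.
\end{equation}

For $j\ge0$ set
$$
T_jY=(C/C^{<j})\otimes_RY,
$$
and let $\theta_j:T_j\to T_{j+1}$ be the projection.
Since $C/C^{<j}$ is a bounded below complex of free $R$-modules, $T_j$ preserves quasi-isomorphisms and defines an exact endofunctor of $\D(K)$.
By \eqref{cartan}, the augmentation $T_0Y\to Y$ is a quasi-isomorphism of dg $K$-modules.

\begin{thm}\label{nil}
\begin{enumerate}[\rm(1)]
\item If $V$ is a complex of $k$-vector spaces on which $K$ acts through $k$, then $\theta_j(V)=0$ in $\D(K)$ for all $j\ge0$.
\item For every dg $K$-module $Y$, the projection $T_0Y\to T_{c+1}Y$ is zero in $\D(K)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The ideal $\m$ kills $T_jV$, so $\theta_j(V)$ is a morphism of dg $\Lambda$-modules.
By Lemma \ref{formal} it suffices to show that it induces zero in homology.
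By the K\"unneth formula we may take $V=k$.
The sequence \eqref{cartan} stays exact after tensoring with $k$.
Hence every homology class of $T_jk$ is represented by an element of $C^j\otimes_Rk$, and $\theta_j(k)$ kills such elements.

(2) Say that $Y$ has {\em length at most $r$} if either $r=0$ and $Y\cong0$, or $r>0$ and there is an exact triangle $Y'\to Y\to V\rightsquigarrow$ with $Y'$ of length at most $r-1$ and $V$ as in (1).
We claim that in this case $T_jY\to T_{j+r}Y$ is zero for all $j$.

We use induction on $r$, the case $r=0$ being trivial.
By (1) and naturality, the composite $T_jY\to T_{j+1}Y\to T_{j+1}V$ is zero.
Hence $\theta_j(Y)$ factors through $T_{j+1}Y'\to T_{j+1}Y$.
By naturality again, $T_jY\to T_{j+r}Y$ factors through $T_{j+1}Y'\to T_{j+r}Y'$, which is zero by induction.

It remains to see that every $Y$ has length at most $c+1$.
We may assume that $Y$ is semifree.
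Let $J_i$ be the dg ideal of $K$ consisting of the cycles in degree $i$ and of all elements in higher degrees.
Then $J_0=K$, the ideal $J_{c+1}$ is acyclic, and there are quasi-isomorphisms of dg $K$-modules $J_i/J_{i+1}\to\H_i(K)[i]$.
These give exact triangles
$$
J_{i+1}\otimes_KY\to J_i\otimes_KY\to\H_i(K)[i]\otimes_KY\rightsquigarrow\qquad(0\le i\le c).
$$
As $K$ acts on each third term through $k$, we are done.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $E_j=C^{<j+1}\otimes_RY$.
The dg $Z$-module $C^{<j+1}/C^{<j}$ is a direct sum of $\binom{n+j-1}{j}$ copies of $Z[2j]$, so \eqref{fu} yields the required triangles.
In the exact triangle $E_c\to T_0Y\to T_{c+1}Y\rightsquigarrow$ the second morphism is zero by Theorem \ref{nil}.
Thus $Y\cong T_0Y$ is a direct summand of $E_c$.
\end{proof}

Resolving subcategories are closed under shifts in one direction only, and for them we need the dual statement.

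\begin{cor}\label{shift}
Let $Y\in\db(K)$. Then
\begin{align*}
FUY[-n]&\in\ext\{\,Y[-i]\mid0\le i\le n\,\},\\
Y&\in\ext\{\,FUY[-n-2j]\mid0\le j\le c\,\}.
\end{align*}
In particular, a semiresolving subcategory of $\db(K)$ contains $Y$ if and only if it contains $FUY[-n]$.
\end{cor}

\begin{proof}
Filter $Z$ by the powers of the ideal $(z_1,\dots,z_n)$.
By \eqref{fu} this gives a natural filtration of $FUY$ with subquotients $Y[i]^{\oplus\binom ni}$ for $0\le i\le n$.
The first assertion follows.

Matlis duality $(-)^\vee=\Hom_R(-,E_R(k))$ is an exact duality on $\db(K)$.
Since $\Hom_R(K,R)\cong K[-n]$ as dg $K$-modules, we have
$$
(FU(Y^\vee))^\vee\cong\Hom_R(K,Y^{\vee\vee})\cong FUY[-n].
$$
Now apply Theorem \ref{main} to $Y^\vee$ and dualize.
\end{proof}

\section{Classification of subcategories}\label{class}

We begin with localization.
Let $R$ be a ring and $\X$ a semiresolving subcategory of $\db(R)$.
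For $\p\in\spec R$, let $\X_\p\subseteq\db(R_\p)$ consist of the direct summands of the objects $X_\p$ with $X\in\X$.
For $M\in\db(R)$, let $I_\X(M)$ be the set of $r\in R$ such that multiplication by $r$ on $M$ factors through an object of $\X$.
This is an ideal, and it is the unit ideal exactly when $M\in\X$.
We write $\K(x,M)$ for the cone of multiplication by $x\in R$ on $M$.

\begin{lem}\label{localize}
\begin{enumerate}[\rm(1)]
\item The subcategory $\X_\p$ is semiresolving, and it is thick if $\X$ is.
\item One has $M_\p\in\X_\p$ if and only if $I_\X(M)\not\subseteq\p$.
\item If a power of $x$ lies in $I_\X(M)$ and $\K(x,M)[-1]\in\X$, then $M\in\X$.
\end{enumerate}
\end{lem}

\begin{proof}
Morphism modules in $\db(R)$ commute with localization, and this gives (2).

In (1), only closure under extensions needs proof.
After adding direct summands to the end terms, we have to consider the fibre of a morphism $X''_\p\to X'_\p[1]$ with $X',X''\in\X$.
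Up to a unit, it is the localization of a morphism $X''\to X'[1]$, whose fibre lies in $\X$.

For (3), write the endomorphism $x^a$ of $M$ as a composite $M\xrightarrow{\alpha}X\xrightarrow{\beta}M$ with $X\in\X$.
By the octahedral axiom, $\K(x^a,M)[-1]$ is an iterated extension of copies of $\K(x,M)[-1]$, so it lies in $\X$.
Let $L$ be the fibre of $(x^a,\beta):M\oplus X\to M$.
The octahedral axiom for $M\to M\oplus X\to M$ gives an exact triangle $\K(x^a,M)[-1]\to L\to X\rightsquigarrow$, whence $L\in\X$.
On the other hand, $(\beta\alpha,\beta)$ differs from $(0,\beta)$ by an automorphism of $M\oplus X$.
Thus $L\cong M\oplus\fib\beta$, and $M\in\X$.
\end{proof}

When $R$ is local, we define for semiresolving subcategories $\X\subseteq\db(R)$ and $\Y\subseteq\db(K)$
\begin{align*}
\Psi\X&=\{\,Y\in\db(K)\mid UY[-n]\in\X\,\},\\
\Phi\Y&=\{\,M\in\db(R)\mid FM\in\Y\,\}.
\end{align*}
These are semiresolving, and both operations preserve inclusions and thickness.
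The next proposition is the common source of our classifications.

\begin{prop}\label{key}
Let $R$ be local, and let $\X$ and $\Y$ be as above.
\begin{enumerate}[\rm(1)]
\item One has $\Psi\Phi\Y=\Y$.
\item An object $M\in\db(R)$ lies in $\X$ if and only if $FM\in\Psi\X$ and $M_\q\in\X_\q$ for all prime ideals $\q\ne\m$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) This is the last assertion of Corollary \ref{shift}.

(2) Put $M_0=M$ and $M_i=\K(x_i,M_{i-1})[-1]$ for $1\le i\le n$.
Then $M_n\cong UFM[-n]$, and there are exact triangles $M_{i-1}[-1]\to M_i\to M_{i-1}\rightsquigarrow$.
These prove the ``only if'' part.

Conversely, assume the two conditions.
The triangles show that $(M_i)_\q\in\X_\q$ for all $i$ and all $\q\ne\m$.
By Lemma \ref{localize}(2), each $I_\X(M_i)$ contains a power of $\m$.
Since $M_n\in\X$, Lemma \ref{localize}(3) and descending induction give $M_0\in\X$.
\end{proof}

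Let $\db^\circ(R)$ consist of the objects of $\db(R)$ that are locally perfect on the punctured spectrum.
The thick subcategories of a Verdier quotient correspond to the thick subcategories containing its kernel.
So the following result proves parts (1) and (2) of Theorem \ref{local}.

\begin{thm}\label{thick}
Let $R$ be local. Then $\Psi$ gives order isomorphisms
\begin{enumerate}[\rm(1)]
\item from the thick subcategories of $\dfl(R)$ to those of $\db(K)$, with inverse $\Y\mapsto\Phi\Y\cap\dfl(R)$;
\item from the thick subcategories of $\db^\circ(R)$ containing $R$ to those of $\db(K)$ containing $K$, with inverse $\Y\mapsto\Phi\Y\cap\db^\circ(R)$.
\end{enumerate}
\end{thm}

\begin{proof}
The maps in (2) are well defined, because $FR=K$ and $UK$ is perfect.
Let $\mathcal D$ be $\dfl(R)$ in case (1), and $\db^\circ(R)$ in case (2).
As $U$ sends $\db(K)$ into $\mathcal D$, Proposition \ref{key}(1) gives $\Psi(\Phi\Y\cap\mathcal D)=\Y$.

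If $M\in\mathcal D$ and $\q\ne\m$, then $M_\q$ is zero in case (1) and perfect in case (2).
In either case it lies in $\X_\q$.
Hence $\Phi\Psi\X\cap\mathcal D=\X$ by Proposition \ref{key}(2).
\end{proof}

We turn to module categories.
Let $R$ be any ring, and let $X\in\db(R)$ satisfy $\H_i(X)=0$ for $i>0$.
Choose a bounded below complex $P$ of finitely generated projective modules that is isomorphic to $X$ in $\db(R)$.
Let $N(X)$ be the cokernel of $P_1\to P_0$; it is determined by $X$ up to projective summands.
There is an exact triangle
\begin{equation}\label{trunc}
P_{<0}\to X\to N(X)\to P_{<0}[1].
\end{equation}
For a resolving subcategory $\X$ of $\mod R$, let $\widetilde\X$ consist of all such $X$ with $N(X)\in\X$.

\begin{lem}\label{tilde}
\begin{enumerate}[\rm(1)]
\item The subcategory $\widetilde\X$ is semiresolving, and $\widetilde\X\cap\mod R=\X$.
\item For $X$ as above, a semiresolving subcategory of $\db(R)$ containing $R$ contains $X$ if and only if it contains $N(X)$.
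\end{enumerate}
\end{lem}

\begin{proof}
(1) The operation $N$ is additive, and fixes modules up to projective summands.
Since $\H_1(X)=0$, the module $N(X[-1])$ is a syzygy of $N(X)$.
An exact triangle $X'\to X\to X''\rightsquigarrow$ is represented by a degreewise split exact sequence of projective resolutions.
When its terms have no homology in positive degrees, this gives an exact sequence $0\to N(X')\to N(X)\to N(X'')\to0$.
The assertion follows.

(2) The outer terms of \eqref{trunc} lie in $\ext\{\,R[-i]\mid i\ge0\,\}$.
\end{proof}

The case $t=0$ of the next theorem is Theorem \ref{local}(3).

\begin{thm}\label{res}
Let $R$ be local and $0\le t\le\depth R$.
The assignments $\X\mapsto\Psi\widetilde\X$ and $\Y\mapsto\Phi\Y\cap\mod^\circ(R)$ are mutually inverse order isomorphisms between
\begin{itemize}
\item the resolving subcategories of $\mod R$ that are contained in $\mod^\circ(R)$ and consist of modules of depth at least $t$, and
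\item the resolving subcategories of $\db(K)$ contained in $\db(K)_{\le n-t}$.
\end{itemize}
\end{thm}

\begin{proof}
Assume first that $t=0$.
The complex $UK[-n]$ consists of free modules in nonpositive degrees, so it lies in $\widetilde\X$.
Thus $\Psi\widetilde\X$ is resolving, and by definition it is contained in $\db(K)_{\le n}$.
The subcategory $\Phi\Y\cap\mod^\circ(R)$ is resolving, because a syzygy of a module $M$ is an extension of a free module by $M[-1]$.
So both maps are well defined.

If $M\in\mod^\circ(R)$ and $\q\ne\m$, then $M_\q$ is free and lies in $(\widetilde\X)_\q$.
Proposition \ref{key}(2) and Lemma \ref{tilde}(1) now show that $\Phi\Psi\widetilde\X\cap\mod^\circ(R)=\X$.

Conversely, given $\Y$, put $\X=\Phi\Y\cap\mod^\circ(R)$.
Take $Y\in\db(K)_{\le n}$ and set $X=UY[-n]$.
A projective resolution of $X$ becomes split exact at each $\q\ne\m$, so $N(X)\in\mod^\circ(R)$.
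By Lemma \ref{tilde}(2) and Proposition \ref{key}(1),
$$
Y\in\Psi\widetilde\X\iff N(X)\in\Phi\Y\iff X\in\Phi\Y\iff Y\in\Y.
$$
This settles the case $t=0$.

By depth sensitivity of the Koszul complex, a module $M$ has depth at least $t$ if and only if $FM\in\db(K)_{\le n-t}$.
So the resolving subcategory $\db(K)_{\le n-t}$ corresponds to the modules in $\mod^\circ(R)$ of depth at least $t$.
Restricting the order isomorphism to the subcategories of these two gives the general case.
\end{proof}

From now on $R$ need not be local.
Let $F_\p:\db(R)\to\db(K(\p))$ be the functor $M\mapsto K(\p)\otimes_{R_\p}M_\p$.
The {\em fibre} at $\p$ of a semiresolving subcategory $\X$ of $\db(R)$ is
$$
\X(\p)=\Psi(\X_\p)\subseteq\db(K(\p)).
$$
The next theorem contains Theorem \ref{global}(2).
By Lemma \ref{tilde}(1), its first part also gives a membership test for every resolving subcategory of $\mod R$.

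\begin{thm}\label{prime}
\begin{enumerate}[\rm(1)]
\item Every semiresolving subcategory $\X$ of $\db(R)$ satisfies $\X=\bigcap_\p F_\p^{-1}(\X(\p))$.
\item The assignment $(\p,\Q)\mapsto F_\p^{-1}(\Q)$ is a bijection from the pairs in which $\Q$ is a prime thick subcategory of $\db(K(\p))$ to the prime thick subcategories of $\db(R)$.
It induces a bijection of the same kind for $\ds(K(\p))$ and $\ds(R)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The inclusion $\subseteq$ follows from Proposition \ref{key}(2) for $R_\p$.
Let $M\notin\X$, and choose a minimal prime $\p$ of $I_\X(M)$.
Then $M_\p\notin\X_\p$, while $M_\q\in\X_\q$ for all $\q\subsetneq\p$.
The same proposition gives $F_\p M\notin\X(\p)$.

(2) The localization functor $\db(R)\to\db(R_\p)$ is essentially surjective.
So for a thick subcategory $\Y$ of $\db(K(\p))$ we have $F_\p^{-1}(\Y)_\p=\Phi\Y$, and Proposition \ref{key}(1) gives
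\begin{equation}\label{fibre}
F_\p^{-1}(\Y)(\p)=\Y.
\end{equation}

Let $\Q$ be prime, and put $\P=F_\p^{-1}(\Q)$.
Choose $Y\notin\Q$ lying in all thick subcategories strictly containing $\Q$.
Choose $M\in\db(R)$ with $M_\p\cong UY$.
Corollary \ref{shift} shows that $M\notin\P$.

Let $\X\supsetneq\P$ be thick.
Then $\X(\p)$ contains $\Q$ by \eqref{fibre}, and it contains $F_\p X\notin\Q$ for any $X\in\X\setminus\P$.
Hence $Y\in\X(\p)$, which means that $M_\p\in\X_\p$.
Take $s\in I_\X(M)\setminus\p$.
As $\K(s,M)_\p\cong0$, we have $\K(s,M)\in\P\subseteq\X$, and Lemma \ref{localize}(3) gives $M\in\X$.
Thus $\thick(\P\cup\{M\})$ is the smallest thick subcategory strictly containing $\P$, and $\P$ is prime.

We next recover $(\p,\Q)$ from $\P$.
The module $R/\q$ lies in $\P$ whenever $\q\not\subseteq\p$.
On the other hand, $R/\p\notin\P$, since $F_\p(R/\p)=FU\kappa(\p)$ generates $\db(K(\p))$ by Corollary \ref{shift}.
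So $\p$ is the largest prime ideal $\q$ with $R/\q\notin\P$, and $\Q=\P(\p)$.
This proves injectivity.

Finally, let $\P$ be any prime thick subcategory of $\db(R)$.
By (1) we have $\P=F_\p^{-1}(\Q)$ for some $\p$, where $\Q=\P(\p)$, and $\Q$ is proper because $\P$ is.
If $\Q$ were an intersection of strictly larger thick subcategories $\Y_i$, then $\P$ would be the intersection of the $F_\p^{-1}(\Y_i)$.
These are strictly larger than $\P$ by \eqref{fibre}, which is impossible.
So $\Q$ is prime.

The last assertion holds because $R\in F_\p^{-1}(\Q)$ if and only if $K(\p)\in\Q$.
\end{proof}

It remains to treat localizing subcategories.
Let $R$ be local.
The functors $F$, $U$, $T_j$ and the maps $\theta_j$ are defined on complexes, and the functors preserve quasi-isomorphisms.
So they are defined on the stable $\infty$-categories underlying our derived categories.
The functor $T_j$ preserves $\db(K)$, because the fibre of $T_0\to T_j$ is a finite iterated extension of shifts of $FU$.
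Therefore all of them extend to the ind-completions of $\dfl(R)$ and $\db(K)$.
We use the same letters for the extensions.

\begin{thm}\label{big}
Let $R$ be local.
The assignments $\L\mapsto U^{-1}(\L)$ and $\L'\mapsto F^{-1}(\L')$ are mutually inverse bijections between the localizing subcategories of $\Ind\dfl(R)$ and those of $\Ind\db(K)$.
\end{thm}

\begin{proof}
It suffices to prove that $\loc(FUY)=\loc Y$ and $\loc(UFX)=\loc X$ for all objects $Y$ and $X$.
The functor $FU$ is a finite iterated extension of shifts of the identity, by the proof of Corollary \ref{shift}.
The same holds for $UF=K\otimes_R-$, as one sees by filtering the $R$-complex $K$ by degree.
This gives the two inclusions $\subseteq$.

The functor $\varinjlim T_j$ preserves colimits, and it vanishes on the generator $k$ by Theorem \ref{nil}(1).
Hence it is zero.
It follows that
$$
Y\cong\varinjlim\fib(T_0Y\to T_jY)\in\loc(FUY).
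$$

Next, let $K_a$ be the Koszul complex on $x_1^a,\dots,x_n^a$, and put $L_a=\Hom_R(K_a,-)$.
The usual maps $R\to K_{a+1}\to K_a$ give a natural transformation from $\varinjlim L_a$ to the identity of $\Ind\dfl(R)$.
We have $L_ak=\bigoplus_ik[-i]^{\oplus\binom ni}$, and the transition maps are the identity for $i=0$ and zero for $i>0$.
So the transformation is an isomorphism on $k$, and hence on every object.
By the octahedral axiom, $K_a$ is an iterated extension of copies of $K$.
Thus $L_aX\in\thick(L_1X)=\thick(UFX)$, and $X\in\loc(UFX)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}(1)]
By Remark \ref{known}(3), the localizing subcategories of $\kinj$ correspond to the families of localizing subcategories of the categories $\Ind\dfl(R_\p)$.
Apply Theorem \ref{big} to each $R_\p$, and note that $\Ind\db(K(\p))\simeq\D(A(\p))$ by Remark \ref{known}(2).
\end{proof}

\section{Koszul equivalent rings}\label{comp}

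A chain of quasi-isomorphisms between $K^R$ and $K^S$ induces an equivalence
$$
\Theta:\db(K^R)\to\db(K^S)
$$
of stable $\infty$-categories.
It preserves homology, takes $K^R$ to $K^S$, and takes the residue field to the residue field.
In particular, $R$ and $S$ have the same codepth $c$.

The first three parts of the following result contain Corollary \ref{intro}.
Recall from \cite{dlr} that $R$ is {\em dominant} if every nonzero thick subcategory of $\ds(R)$ contains $k$.
We write $\mathrm P^R_M(t)=\sum_i\dim_k\Ext^i_R(M,k)\,t^i$.

\begin{cor}\label{equiv}
Let $R$ and $S$ be Koszul equivalent local rings.
\begin{enumerate}[\rm(1)]
\item The lattices of thick subcategories of $\dfl(R)$ and $\dfl(S)$ are isomorphic, and so are the lattices of localizing subcategories of their ind-completions.
\item The lattices of thick subcategories of $\ds^\circ(R)$ and $\ds^\circ(S)$ are isomorphic.
In particular, $R$ is dominant if and only if $S$ is.
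\item Let $0\le j\le\min\{\depth R,\depth S\}$.
The resolving subcategories in $\mod^\circ(R)$ consisting of modules of depth at least $\depth R-j$ form a lattice isomorphic to the analogous lattice for $S$.
\item For $M\in\db(R)$ put $M'=U\Theta FM\in\dfl(S)$. Then
$$
\mathrm P^S_{M'}(t)=(1+t)^{\edim S}\,\mathrm P^R_M(t).
$$
For $M,N\in\db(R)$, one has $\Ext_R^i(M,N)=0$ for $i\gg0$ if and only if $\Ext_S^i(M',N')=0$ for $i\gg0$.
\end{enumerate}
\end{cor}

\begin{proof}
The isomorphisms of lattices follow from Theorems \ref{thick}, \ref{big} and \ref{res}.
In (3), both lattices are identified with that of the resolving subcategories contained in $\db(K^R)_{\le c+j}$.

As for dominance, we have $\ds^\circ(R)=\thick k$ by \cite[Corollary 1.3]{kos}.
If $X\in\db(R)$ is not perfect, then $K\otimes_RX$ is a nonperfect object of $\dfl(R)\cap\thick X$.
So $R$ is dominant exactly when $\ds^\circ(R)$ has no nonzero proper thick subcategory.

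We prove (4). Put $m=\edim S$.
Lemma \ref{formal} gives an isomorphism $\Hom_S(K^S,k)\cong\bigoplus_ik[-i]^{\oplus\binom mi}$ in $\D(K^S)$.
The formula now follows from the adjunction isomorphisms
\begin{align*}
\RHom_S(M',k)&\cong\RHom_{K^S}(\Theta FM,\Hom_S(K^S,k)),\\
\RHom_{K^R}(FM,k)&\cong\RHom_R(M,k).
\end{align*}
We also have $\RHom_{K^R}(FM,FN)\cong K^R\otimes_R\RHom_R(M,N)$.
By Nakayama's lemma, this complex has bounded homology if and only if $\RHom_R(M,N)$ does, and the same holds over $S$.
Boundedness of $\RHom_{K^S}(Y_1,Y_2)$ depends only on $\thick Y_1$ and $\thick Y_2$.
Finally, $\thick(FM')=\thick(\Theta FM)$ by Corollary \ref{shift}, and likewise for $N$.
\end{proof}

We finish with sources of Koszul equivalences.
The first three are standard.

\begin{prop}\label{examples}
\begin{enumerate}[\rm(1)]
\item A local ring $R$ is Koszul equivalent to its completion, and to $R/(x)$ for each nonzerodivisor $x\in\m\setminus\m^2$.
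\item Let $R$ and $S$ be Koszul equivalent.
Let $\boldsymbol f$ and $\boldsymbol g$ be regular sequences of the same length in the squares of their respective maximal ideals.
Then $R/(\boldsymbol f)$ and $S/(\boldsymbol g)$ are Koszul equivalent.
\item If $R$ is a complete intersection, is Golod, or has codepth at most three, then $K^R$ is quasi-isomorphic as a dg ring to $\H(K^R)$.
\item Fix a finite field $k$ and an integer $b$.
The local rings $R$ with residue field $k$ and $\dim_k\H(K^R)\le b$ fall into finitely many Koszul equivalence classes.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The natural maps $K^R\to K^{\widehat R}$ and $K^R\to K^{R/(x)}$ are quasi-isomorphisms; for the second, take $x_1=x$.

(2) As $\boldsymbol f=f_1,\dots,f_r$ lies in $\m^2$, we have $K^{R/(\boldsymbol f)}=K^R\otimes_RR/(\boldsymbol f)$.
This is quasi-isomorphic to $K^R\langle v_1,\dots,v_r\mid\partial v_i=f_i\rangle$.
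Choose $w_i\in K^R_1$ with $\partial w_i=f_i$.
In terms of the cycles $u_i=v_i-w_i$, the last algebra is $K^R\otimes_{\mathbb Z}\bigwedge_{\mathbb Z}(u_1,\dots,u_r)$, where the second factor has zero differential.
Its quasi-isomorphism class depends only on $r$ and on that of $K^R$.

(3) Write $\widehat R=Q/I$, where $Q$ is a regular local ring of dimension $n$.
For any dg algebra resolution $P$ of $\widehat R$ by free $Q$-modules there are quasi-isomorphisms
\begin{equation}\label{model}
K^R\to K^Q\otimes_Q\widehat R\leftarrow K^Q\otimes_QP\to k\otimes_QP.
\end{equation}
For a complete intersection, one can take $P$ to be the minimal free resolution.
The same holds in codepth at most three, since free resolutions of cyclic modules of length at most three admit dg algebra structures \cite[Proposition 1.3]{BE}.
In these cases $k\otimes_QP$ has zero differential.
For Golod rings the assertion is contained in \cite[Theorem 2.3]{golod}.

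(4) By \eqref{model}, $K^R$ is quasi-isomorphic to an augmented dg $k$-algebra whose homology $H$ has $H_0=k$.
Since $H_i\cong\operatorname{Tor}^Q_i(k,\widehat R)$ is nonzero for $0\le i\le c$, we have $c<b$.
By Kadeishvili's theorem (see \cite[Section 3.3]{Ke}), the quasi-isomorphism class of such an algebra is determined by a minimal $A_\infty$-structure $(m_j)_{j\ge2}$ on $H_{\ge1}$.
The operation $m_j$ has degree $j-2$, so it takes values in degrees at least $2j-2$.
It therefore vanishes when $2j-2>c$.
As $k$ is finite, there are only finitely many possibilities for $H$ and these operations.
\end{proof}

Parts (3) and (4) justify the last two assertions made after Corollary \ref{intro}.
The first of those assertions is the following.

\begin{cor}
Let $R$ be a Cohen--Macaulay local ring.
Let $\boldsymbol y$ be a maximal regular sequence that is part of a minimal generating set of $\m$.
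Then there is an order isomorphism between
\begin{itemize}
\item the resolving subcategories of $\mod R$ consisting of maximal Cohen--Macaulay modules that are locally free on the punctured spectrum, and
\item all resolving subcategories of $\mod R/(\boldsymbol y)$.
\end{itemize}
\end{cor}

\begin{proof}
Such a sequence exists by prime avoidance.
The artinian ring $S=R/(\boldsymbol y)$ is Koszul equivalent to $R$ by Proposition \ref{examples}(1), and $\mod^\circ(S)=\mod S$.
Apply Corollary \ref{equiv}(3) with $j=0$.
\end{proof}

\end{document}
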